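\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hf}{\hat{f}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\allowdisplaybreaks

\title{Approximating and Learning Submodular Functions:\\ The $\ell_1$ Exponent is $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a submodular function $f : 2^{[n]} \to [0,1]$, we ask for a polynomial of low degree that is within $\eps$ of $f$ under the uniform distribution. For $\ell_2$ error, Feldman and Vondr\'ak~\cite{FV15} showed that the required degree is $\tTheta(\eps^{-4/5})$. For $\ell_1$ error, which is the measure used in agnostic learning, the exponent was left between $2/3$ and $4/5$. We show that the required degree is $\tTheta(\eps^{-3/4})$. We also show that the complexity of learning submodular functions with $\ell_1$ error $\eps$ is $2^{\tTheta(\eps^{-3/4})}$, up to a factor polynomial in $n$. Along the way, we prove that every submodular function is $\eps$-close in $\ell_2$ to a function of $\lceil 4/\eps^2 \rceil$ variables, which is optimal up to a constant factor. The upper bounds use a greedy-by-degree strategy resembling the one behind approximate kernels for Max $k$-Weight SAT~\cite{Man25}. The lower bounds come from a new family of submodular functions built on a sparse set system.
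\end{abstract}

\section{Introduction}

A function $f : 2^{[n]} \to \R$ is \emph{submodular} if $f(x) + f(y) \geq f(x \cup y) + f(x \cap y)$ for all $x, y \subseteq [n]$. Examples include coverage functions, cut functions and matroid rank functions. We measure error with respect to a uniformly random set $x$, and write $\|g\|_p = (\E |g(x)|^p)^{1/p}$. Let $\deg_p(\eps)$ be the least $d$ with the following property: for every $n$ and every submodular $f : 2^{[n]} \to [0,1]$, some polynomial $g$ of degree at most $d$ in the indicator vector of $x$ satisfies $\|f - g\|_p \leq \eps$.

Interest in this quantity comes from learning theory and from differential privacy. Balcan and Harvey~\cite{BH18} initiated the study of learning submodular functions from random examples. Gupta et al.~\cite{GHRU11} learned them to additive error $\eps$ from $n^{\tO(1/\eps^2)}$ value queries\footnote{The notation $\tO, \tTheta$ hides factors polylogarithmic in $1/\eps$. All asymptotic statements are for $\eps \to 0$.}, and used this to release conjunctions privately. Cheraghchi et al.~\cite{CKKL12} proved that $\deg_1(\eps) = O(\eps^{-2})$, which gives an agnostic learning algorithm running in time $n^{O(1/\eps^2)}$. Feldman, Kothari and Vondr\'ak~\cite{FKV13} gave a learning algorithm with running time $2^{O(1/\eps^4)} \cdot n^{O(1)}$. They also showed that $\ell_1$ error $\eps$ requires $2^{\Omega(\eps^{-2/3})}$ value queries, and their construction yields $\deg_1(\eps) = \Omega(\eps^{-2/3})$. Feldman and Vondr\'ak~\cite{FV16} then proved that every submodular function is $\eps$-close in $\ell_2$ to a \emph{junta}, i.e.\ a function of few variables, of size $O(\eps^{-2} \log(1/\eps))$. Linear functions already require $\Omega(\eps^{-2})$ variables, and a matching upper bound is known for coverage functions~\cite{FK14}.

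The work closest to ours is a second paper of Feldman and Vondr\'ak~\cite{FV15}, which shows that
\[
\Omega(\eps^{-4/5}) \leq \deg_2(\eps) \leq O(\eps^{-4/5} \log(1/\eps))
\]
and gives a learning algorithm with running time $2^{\tO(\eps^{-4/5})} \cdot n^{O(1)}$. This determines the exponent for $\ell_2$ error. The upper bounds carry over to $\ell_1$ error, but the lower bound does not, and the two norms can behave differently: for the larger class of self-bounding functions, the degree is $\Theta(\eps^{-2})$ in $\ell_2$ and $\tTheta(\eps^{-1})$ in $\ell_1$~\cite{FV15,FKV17}. To the best of our knowledge, the $\ell_1$ exponent for submodular functions has since remained between $2/3$ and $4/5$, both for the degree and for learning.

This problem has a parallel in kernelization. Extending the kernels of~\cite{SF17,Man19} for Max $k$-Vertex Cover, Manurangsi~\cite{Man25} obtained an approximate kernel for biclique-free Max $k$-Weight SAT by greedily retaining variables of high degree. Positive and negative occurrences are treated separately there, and the negative degree is normalized so that a charging argument bounds its total. Sparsity then limits the overlap between variables. A junta is an average-case counterpart of such a kernel, and we find that a similar greedy selection, with a suitable notion of degree, gives sharp results for arbitrary submodular functions.

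\subsection{Our Contributions}

Our main result determines the $\ell_1$ exponent. It lies strictly between the two previous bounds.

\begin{theorem} \label{thm:main}
We have
\[
\Omega\left(\eps^{-3/4} / \log^{7/4}(1/\eps)\right) \leq \deg_1(\eps) \leq O\left(\eps^{-3/4} \log(1/\eps)\right).
\]
The lower bound holds even for monotone submodular functions.
\end{theorem}

The same exponent governs learning. An algorithm \emph{learns with $\ell_1$ error $\eps$} if, for every submodular $f : 2^{[n]} \to [0,1]$, it outputs with probability at least $2/3$ a function $g$ with $\|f - g\|_1 \leq \eps$. In \emph{agnostic} learning, the examples $(x, y)$ have uniform $x$ and arbitrary labels $y \in [0,1]$, and $\E|g(x) - y|$ must exceed the error of the best such $f$ by at most $\eps$.

\begin{theorem} \label{thm:learning}
The following hold for submodular functions with range $[0,1]$ and $\ell_1$ error $\eps$.
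\begin{enumerate}[(i)]
\item They can be learned from uniform examples in time $2^{O(\eps^{-3/4} \log^2(1/\eps))} \cdot n^{O(1)}$, and agnostically learned in time $n^{O(\eps^{-3/4} \log(1/\eps))}$.
\item Learning them requires $2^{\Omega((\eps \log(1/\eps))^{-3/4})}$ value queries, even for monotone functions of $O(1/\eps)$ variables.
\end{enumerate}
\end{theorem}

Our proofs also cover the norms between $\ell_1$ and $\ell_2$. The exponent stays at $3/4$ up to $p = 3/2$, and then increases to $4/5$.

\begin{theorem} \label{thm:lp}
For every $p \in [1,2]$, we have $\deg_p(\eps) = \tTheta(\eps^{-\alpha(p)})$, where $\alpha(p) = \max\left\{\frac34, \frac{2p}{2p+1}\right\}$.
\end{theorem}

Finally, in $\ell_2$ we remove the logarithmic factors from the bounds of~\cite{FV16,FV15}. Both statements below are therefore tight up to constant factors.

\begin{theorem} \label{thm:l2}
Every submodular $f : 2^{[n]} \to [0,1]$ is within $\ell_2$ distance $\eps$ of a submodular function of at most $\lceil 4/\eps^2 \rceil$ variables. Moreover, $\deg_2(\eps) = O(\eps^{-4/5})$.
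\end{theorem}

\paragraph{Technical Overview.}
For the upper bounds, the role of the degree of a variable is played by the $\ell_4$ norm of its marginal value, which we call its \emph{weight}. By charging positive and negative marginal values separately, we show that the weights sum to at most $16$. We sort the variables by weight, keep the first $k$ intact, and apply noise of rate $1/k$ to the others. Noise has been used for $\ell_1$ approximation before~\cite{CKKL12,FKV17}. Here we use the second-order approximation $2Pf - P^2 f$, where $P$ is the noise operator, so that the error is controlled by second derivatives of $f$. We bound those as in~\cite{FV15}. The gain comes from cutting the sorted list a second time, at position $m$. The variables before $m$ contribute $O(m^{1/2} / k^2)$ to the error in $\ell_1$, while those after $m$ contribute $O(m^{-1/4}/k)$ in $\ell_2$. Both quantities are $O(k^{-4/3})$ when $m = k^{4/3}$.

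For the lower bounds, we start from an observation of~\cite{FKV13}: a concave function of $|x|$ with a sharp kink stays submodular when arbitrary small values are added on the layer of the kink. That layer contains only an $O(1/\sqrt{n})$ fraction of all sets. We instead use kinked functions of $|x \cap T|$ for exponentially many random sets $T$ of size about $n^{3/4}$. The kinks are placed far enough in the tail that a random $x$ lies on exactly one of them with constant probability. The sum of these functions is far too large on atypical sets, and most of the work goes into truncating it while preserving submodularity. This uses a sparsity property of the sets $T$. Random set systems play related roles in Talagrand's DNF~\cite{Tal96} and in the matroids of~\cite{BH18}.

\section{Preliminaries}

We write $x + i$ for $x \cup \{i\}$ and $\mu$ for the uniform measure on $2^{[n]}$. Let $\partial_i f(x) = f(x + i) - f(x \setminus \{i\})$, and let $\partial_{ij} f = \partial_i \partial_j f$ for $i \neq j$. Note that $\partial_i f(x)$ does not depend on whether $i \in x$. A function $f$ is submodular iff $\partial_{ij} f \leq 0$ for all $i \ne j$, i.e.\ iff every $\partial_i f$ is non-increasing. It is \emph{supermodular} if $-f$ is submodular, and \emph{monotone} if it is non-decreasing.

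We use basic Fourier analysis (see~\cite{OD14}). Let $\chi_i(x)$ be $1$ if $i \in x$ and $-1$ otherwise, let $\chi_S = \prod_{i \in S} \chi_i$, and write $f = \sum_S \hf(S) \chi_S$. Define
\[
D_i f := \sum_{S \ni i} \hf(S) \chi_S = \tfrac12 \chi_i \cdot \partial_i f.
\]
The operators $D_i$ commute, $D_i^2 = D_i$, and $|D_i D_j f| = \frac14 |\partial_{ij} f|$ for $i \neq j$. For $t \in [0,1]$, the operator $I - tD_i$ takes the expectation after resampling coordinate $i$ with probability $t$, so it does not increase any $\ell_p$ norm. For $J \subseteq [n]$, the function $f_J := \sum_{S \subseteq J} \hf(S)\chi_S$ is obtained by averaging over the coordinates outside $J$. If $f$ is submodular with range $[0,1]$, then so is $f_J$.

The next lemma is a real-valued form of the classical bound on the total influence of a monotone function. Its use for second derivatives of submodular functions goes back to~\cite{FV15}.

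\begin{lemma} \label{lem:monotone}
If $g : 2^{[n]} \to \R$ is non-increasing and $A \subseteq [n]$, then
\[
\sum_{j \in A} \|\partial_j g\|_1 \leq 2\sqrt{|A|} \cdot \|g\|_2
\qquad \text{and} \qquad
\sum_{j \in A} \|\partial_j g\|_2^2 \leq 4\sqrt{|A|} \cdot \|g\|_4^2.
\]
\end{lemma}

\begin{proof}
Since $\partial_j g \leq 0$, we have $\|\partial_j g\|_1 = 2|\hat{g}(\{j\})|$. The first bound follows from Cauchy--Schwarz and Parseval. For the second, apply the first to the non-increasing function $g \cdot |g|$, and use that $(a - b)^2 \leq 2(a|a| - b|b|)$ whenever $a \geq b$.
\end{proof}

Our learning algorithms use $\ell_1$ regression.

\begin{theorem}[\cite{KKMS08}; see \cite{CKKL12,FKV13} for real labels] \label{thm:regression}
Given a list of $B$ monomials and independent examples $(x,y)$ from a distribution on $2^{[n]} \times [0,1]$, one can find in time $(nB/\eps)^{O(1)}$, with probability at least $0.9$, a function $g$ such that $\E|g(x) - y| \leq \E|g'(x) - y| + \eps$ for every $g'$ in the span of these monomials.
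\end{theorem}

We say that functions $(f_\sigma)_{\sigma \in \{0,1\}^L}$ \emph{$\gamma$-shatter} disjoint sets $E_1, \dots, E_L \subseteq 2^{[n]}$ if $f_\sigma(x) = f_{0}(x) - \gamma \sigma_\ell$ for all $\sigma$, all $\ell \in [L]$ and all $x \in E_\ell$. Such a family cannot be close to a space of small dimension. This follows from a standard extreme point argument (cf.~\cite{Pin85}), which is given in the appendix.

\begin{lemma} \label{lem:width}
Suppose that $(f_\sigma)$ $\gamma$-shatter $E_1, \dots, E_L$, and let $\nu = \sum_\ell \mu(E_\ell)$. Let $\cH$ be a linear space of functions with $\dim(\cH) \cdot \max_\ell \mu(E_\ell) \leq \nu/2$. Then there is $\sigma$ such that $\|f_\sigma - g\|_p \geq \gamma \nu^{1/p} / 4$ for all $g \in \cH$ and $p \geq 1$.
\end{lemma}

\section{Upper Bounds via Greedy Ordering} \label{sec:upper}

In this section, $f : 2^{[n]} \to [0,1]$ is an arbitrary submodular function.

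\subsection{Step I: Ordering the Variables}

We first bound the total weight. The subsampling in the proof is a real-valued version of the boosting lemma of Goemans and Vondr\'ak~\cite{GV06}. In~\cite{FV16,FV15}, that lemma is applied to the event that a marginal value exceeds a threshold. Working with moments instead is what saves the logarithm.

\begin{lemma}[Total Weight] \label{lem:total}
For every positive integer $q$, we have $\sum_{i \in [n]} \|\partial_i f\|_q \leq 4q$.
\end{lemma}

\begin{proof}
Let $g_i = \max\{\partial_i f, 0\}$, which is non-negative and non-increasing. Let $\rho = 1 - 2^{-1/q} \geq \frac{1}{2q}$, and let $y_1, \dots, y_q$ be independent random sets, each containing every element independently with probability $\rho$. Their union $x$ is uniformly distributed, and $g_i(x)^q \leq g_i(y_1) \cdots g_i(y_q)$. Taking expectations gives $\|g_i\|_q \leq \E\, g_i(y_1)$.

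Now fix a set $y$, and let $A = \{i \in y \mid \partial_i f(y) > 0\}$. Remove the elements of $A$ from $y$ one at a time. By submodularity, removing $i$ lowers $f$ by at least $\partial_i f(y)$. Hence $\sum_{i \in y} g_i(y) \leq f(y) - f(y \setminus A) \leq 1$. Since $g_i(y_1)$ is independent of the event $i \in y_1$,
\[
\sum_{i} \|g_i\|_q \leq \sum_i \E\, g_i(y_1) = \frac{1}{\rho} \cdot \E \sum_{i \in y_1} g_i(y_1) \leq 2q.
\]
The function $x \mapsto f([n] \setminus x)$ is also submodular, and its $i$-th derivative at $x$ is $-\partial_i f([n] \setminus x)$. So the same bound holds for the negative parts $\max\{-\partial_i f, 0\}$. The triangle inequality finishes the proof.
\end{proof}

Let $b_i := \|\partial_i f\|_4$ be the \emph{weight} of variable $i$, and rename the variables so that $b_1 \geq \cdots \geq b_n$. Then $\sum_i b_i \leq 16$ and $b_i \leq 16/i$. It follows that, for every real $m \geq 1$,
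\begin{align} \label{eq:sums}
\sum_{i \leq m} \sqrt{i} \cdot b_i \leq 16\sqrt{m}
\qquad \text{and} \qquad
\sum_{i > m} \sqrt{i} \cdot b_i^2 \leq \frac{16}{\sqrt{m}} \sum_{i > m} b_i \leq \frac{256}{\sqrt{m}}.
\end{align}
We charge each pair of variables to its later member. Lemma~\ref{lem:monotone} with $g = \partial_i f$ and $A = [i-1]$ gives
\begin{align} \label{eq:pairs}
\sum_{j < i} \|D_i D_j f\|_1 \leq \tfrac12 \sqrt{i} \cdot b_i
\qquad \text{and} \qquad
\sum_{j < i} \|D_i D_j f\|_2^2 \leq \tfrac14 \sqrt{i} \cdot b_i^2.
\end{align}
This already suffices for our results in $\ell_2$.

\begin{proof}[Proof of \Cref{thm:l2}]
We may assume that $k := \lceil 4/\eps^2 \rceil < n$. Let $J$ consist of the $k$ variables with the largest $\|\partial_i f\|_2$, and let $\tau$ be the smallest of these $k$ values. By Lemma~\ref{lem:total} with $q = 2$,
\[
\|f - f_J\|_2^2 \leq \sum_{i \notin J} \|D_i f\|_2^2 = \frac14 \sum_{i \notin J} \|\partial_i f\|_2^2 \leq \frac{\tau (8 - k\tau)}{4} \leq \frac4k \leq \eps^2.
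\]
For the second claim, let $k$ be any positive integer. A set $S$ with $|S| > 2k$ contains at least $k^2/2$ pairs of elements outside $[k]$. By \eqref{eq:pairs} and \eqref{eq:sums},
\[
\frac{k^2}{2} \sum_{|S| > 2k} \hf(S)^2 \leq \sum_{k < j < i} \|D_i D_j f\|_2^2 \leq \frac{64}{\sqrt{k}}.
\]
Thus, truncating $f$ to degree $2k$ causes $\ell_2$ error $O(k^{-5/4})$.
\end{proof}

\subsection{Step II: Smoothing the Light Variables}

Fix an integer $k \geq 2$ and let $t = 1/k$. For real $m \geq k$, define
\[
P := \prod_{k < i \leq n} (I - tD_i), \qquad Q := I - P, \qquad Q_m := I - \prod_{k < i \leq \min\{m, n\}} (I - tD_i).
\]
In particular, $Q_k = 0$. We will approximate $f$ by $(2P - P^2) f = f - Q^2 f$. The following lemma splits the error $Q^2 f$ into two parts, which are bounded in different norms.

\begin{lemma} \label{lem:split}
For every $m \geq k$, we have $\|Q_m^2 f\|_1 \leq 24 \cdot m^{1/2} / k^2$ and $\|(Q^2 - Q_m^2) f\|_2 \leq 28 \cdot m^{-1/4} / k$.
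\end{lemma}

\begin{proof}
All indices below lie in $[n]$. By telescoping, $Q_m = \sum_{k < i \leq m} t D_i \prod_{k < j < i} (I - tD_j)$. The factors $I - tD_j$ commute with every $D_i$ and do not increase the $\ell_1$ norm. Using \eqref{eq:pairs} and \eqref{eq:sums}, we get
\[
\|Q_m^2 f\|_1 \leq t^2 \sum_{i, j \leq m} \|D_i D_j f\|_1 \leq t^2 \sum_{i \leq m} \left(\tfrac12 b_i + \sqrt{i} \cdot b_i\right) \leq 24 t^2 \sqrt{m}.
\]

For the second bound, fix $S \subseteq [n]$. Let $u_S$ and $v_S$ be the numbers of elements of $S$ that are larger than $m$ and $k$, respectively. The operators $Q$ and $Q_m$ multiply $\chi_S$ by $\lambda = 1 - (1-t)^{v_S}$ and $\lambda' = 1 - (1-t)^{v_S - u_S}$. We have $0 \leq \lambda - \lambda' \leq \min\{1, t u_S\}$ and $0 \le \lambda + \lambda' \leq 2\min\{1, t v_S\}$, so $(\lambda^2 - \lambda'^2)^2 \leq 4t^2 u_S v_S$. Therefore,
\begin{align*}
\|(Q^2 - Q_m^2) f\|_2^2
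&\leq 4t^2 \sum_S u_S v_S \hf(S)^2 = 4t^2 \sum_{i > m} \sum_{j > k} \|D_i D_j f\|_2^2 \\
&\leq 4t^2 \sum_{i > m} \Big( \|D_i f\|_2^2 + 2\sum_{j < i} \|D_i D_j f\|_2^2 \Big)
\leq 3t^2 \sum_{i > m} \sqrt{i} \cdot b_i^2 \leq \frac{768 t^2}{\sqrt{m}}. \qedhere
\end{align*}
\end{proof}

\subsection{Putting Things Together: Proofs of the Upper Bounds}

\begin{proof}[Proof of the upper bounds in \Cref{thm:main,thm:lp}]
Let $g$ be the truncation of $(2P - P^2) f$ to degree $d = k + \lceil 2k \ln k \rceil$. If $|S| > d$, then $2P - P^2$ multiplies $\chi_S$ by a number between $0$ and $2(1-t)^{d-k} \leq 2/k^2$. Since $\|f\|_2 \leq 1$, for all $p \in [1,2]$ we have
\[
\|f - g\|_p \leq \|Q^2 f\|_p + 2/k^2.
\]
For $p = 1$, Lemma~\ref{lem:split} with $m = k^{4/3}$ gives $\|Q^2 f\|_1 \leq 52 k^{-4/3}$. Choosing $k = \Theta(\eps^{-3/4})$ proves the upper bound in \Cref{thm:main}.

For general $p$, let $A = \lceil \frac13 \log_2 k \rceil$, $m_a = 2^a k$ and $F_a = (Q_{m_{a+1}}^2 - Q_{m_a}^2) f$. Then
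\[
Q^2 f = \sum_{a = 0}^{A - 1} F_a + (Q^2 - Q_{m_A}^2) f.
\]
By Lemma~\ref{lem:split}, the last term has $\ell_2$ norm $O(k^{-4/3})$, while $\|F_a\|_1 = O(k^{-3/2} 2^{a/2})$ and $\|F_a\|_2 = O(k^{-5/4} 2^{-a/4})$. H\"older's inequality yields
\[
\|F_a\|_p \leq \|F_a\|_1^{2/p - 1} \cdot \|F_a\|_2^{2 - 2/p} = O\left(k^{-1 - \frac{1}{2p}} \cdot 2^{a\left(\frac{3}{2p} - 1\right)}\right).
\]
As $1 \leq 2^a \leq k^{1/3}$, this is $O(\max\{k^{-1 - 1/(2p)}, k^{-4/3}\}) = O(k^{-1/\alpha(p)})$. Hence $\|f - g\|_p = O(k^{-1/\alpha(p)} \log k)$, which is at most $\eps$ for some $k = \tO(\eps^{-\alpha(p)})$.
\end{proof}

The learning algorithms now follow by the method of~\cite{FKV13,FV16}, which locates the relevant variables through Fourier coefficients of degree at most two.

\begin{proof}[Proof of \Cref{thm:learning}(i)]
It is enough to achieve error $O(\eps)$. Let $d = O(\eps^{-3/4} \log(1/\eps))$ be the degree bound just proved. For agnostic learning, apply \Cref{thm:regression} to all monomials of degree at most $d$.

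For learning from uniform examples, let $k = \lceil 4/\eps^2 \rceil$ and $\tau = \eps^2 / k^2$. Using $O(\tau^{-2} \log n)$ examples, estimate $\hf(S)$ for all $S$ with $|S| \in \{1, 2\}$, so that with probability at least $0.9$ all errors are at most $\tau/4$. Let $J$ be the union of the sets whose estimates have absolute value at least $3\tau/4$. Then $|J| \leq 8/\tau^2$ by Parseval, and $|\hf(S)| \leq \tau$ whenever $|S| \leq 2$ and $S \not\subseteq J$.

Since $-2 \leq \partial_{ij} f \leq 0$, we have
\[
\sum_{S \supseteq \{i,j\}} \hf(S)^2 = \tfrac{1}{16} \|\partial_{ij} f\|_2^2 \leq \tfrac18 \|\partial_{ij} f\|_1 = \tfrac12 |\hf(\{i,j\})|.
\]
Let $J^*$ be the set of at most $k$ variables from \Cref{thm:l2}. The sets $S \not\subseteq J^*$ have total Fourier weight at most $\eps^2$. Any other $S \not\subseteq J$ contains some $i \in J^* \setminus J$, and it either equals $\{i\}$ or contains a second element of $J^*$. Thus $\|f - f_J\|_2^2 \leq \eps^2 + k(\tau^2 + k\tau/2) \leq 2\eps^2$. Since $f_J$ is submodular, $f$ is within $\ell_1$ distance $3\eps$ of a polynomial of degree $d$ in the variables of $J$. We apply \Cref{thm:regression} to the $2^{O(d \log(1/\eps))}$ monomials of this form.
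\end{proof}

\section{Lower Bounds via a Sparse Set System} \label{sec:lower}

In this section, $w$ is a sufficiently large even integer, $o(1)$ refers to $w \to \infty$, and
\[
n := w^4, \qquad s := w^2, \qquad \theta := \frac{w^3}{2} + \frac{w^2}{4}, \qquad \Lambda := s \ln n.
\]
We construct the following family in three steps.

\begin{lemma} \label{lem:shatter}
There are disjoint sets $E_1, \dots, E_L \subseteq 2^{[n]}$ and monotone submodular functions $f_\sigma : 2^{[n]} \to [0,1]$, for $\sigma \in \{0,1\}^L$, such that:
\begin{enumerate}[(a)]
\item $\mu(E_\ell) \leq 2^{-\theta}$ for every $\ell$, and $\sum_\ell \mu(E_\ell) \geq 1/16$;
\item the functions $\gamma$-shatter the sets, where $\gamma = c / (n \ln n)$ for an absolute constant $c > 0$;
\item for each $x$, the number $f_\sigma(x)$ takes at most $4^n$ values as $\sigma$ varies.
\end{enumerate}
\end{lemma}

We work with supermodular functions and change the sign at the end. Our building block is a convex function $\phi$ on the integers with a kink at $\theta$. A second function $\delta$ will be used to bound its slope:
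\[
\phi(u) := \begin{cases} w \cdot e^{(u - \theta)/w} & \text{if } u \leq \theta, \\ w + 3(u - \theta) & \text{if } u \geq \theta, \end{cases}
\qquad \qquad
\delta(u) := \min\left\{1, e^{(u - \theta)/w}\right\}.
\]
Both are non-decreasing, and for every $u$,
\begin{align} \label{eq:phi}
\phi(u+1) \leq e^{3/w} \phi(u), \qquad \delta(u+1) \leq e^{1/w} \delta(u), \qquad \delta(u) \leq \phi(u)/w.
\end{align}

\subsection{Step I: Choosing the Sets}

Given $T_1, \dots, T_M \subseteq [n]$, let $V(x) := \sum_{a \in [M]} \phi(|x \cap T_a|)$. We call $x \subseteq [n]$ \emph{good} if:
\begin{enumerate}[label=(G\arabic*)]
\item $\big| |x| - n/2 \big| \leq s$;
\item exactly one $a \in [M]$ satisfies $|x \cap T_a| = \theta$;
\item $V(x) \leq \Lambda/2$;
\item $\sum_{a : i \in T_a} \delta(|x \cap T_a|) \leq 2\ln n$ for every $i \in [n]$.
\end{enumerate}
For $U \subseteq [n]$, we call an index $a$ \emph{$U$-heavy} if $|U \cap T_a| > 8w$.

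\begin{lemma} \label{lem:system}
There are $M \leq e^w$ sets $T_1, \dots, T_M$ such that the good sets have measure at least $1/16$, and every $U \subseteq [n]$ with $|U| \leq s$ satisfies
\begin{align} \label{eq:sparse}
\sum_{a \text{ is } U\text{-heavy}} |U \cap T_a| \leq 3|U| \ln n.
\end{align}
\end{lemma}

\begin{proof}
We choose the sets independently, including each element independently with probability $1/w$. If $|x| = N$, then $|x \cap T_a|$ has the binomial mass function $\pi_N(u) = \binom{N}{u} w^{-u} (1 - 1/w)^{N-u}$. We take $M = \lceil 1/\pi_{n/2}(\theta) \rceil$.

\paragraph{Binomial estimates.}
Uniformly over $|N - n/2| \leq s$, we have
\begin{align*}
r_N := \frac{\pi_N(\theta + 1)}{\pi_N(\theta)} &= 1 - \frac{\theta w + w - 1 - N}{(\theta + 1)(w - 1)} = 1 - \frac{1 + o(1)}{2w}, \\
\frac{\pi_{N+1}(\theta)}{\pi_N(\theta)} &= 1 + \frac{\theta - (N+1)/w}{N + 1 - \theta} = 1 + \frac{1 + o(1)}{2s}.
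\end{align*}
In particular, $e^{-2/(3w)} \leq r_N \leq e^{-1/(3w)}$. The ratio $\pi_N(u+1)/\pi_N(u)$ is decreasing in $u$, so
\begin{align} \label{eq:logconcave}
\pi_N(\theta + v) \leq \pi_N(\theta) \cdot r_N^{v} \qquad \text{for every integer } v.
\end{align}
The mode of $\pi_{n/2}$ is $w^3/2 = \theta - w^2/4$, and it has mass at least $1/(n+1)$. By \eqref{eq:logconcave}, $\pi_{n/2}(\theta) \geq e^{-w/6}/(n+1)$, which gives $M \leq e^w$. Also $\pi_{n/2}(\theta) \leq 4/w^2$, because $\pi_{n/2}$ decreases from the mode to $\theta$. By the second ratio above, $\pi_N(\theta)$ is within a factor $e^{1/2 + o(1)}$ of $\pi_{n/2}(\theta)$. Hence $\pi_N(\theta) = o(1)$ and
\[
\lambda_N := M \cdot \pi_N(\theta) \in [1/2, 2].
\]

\paragraph{Good sets.}
Fix $x$ satisfying (G1), and let $N = |x|$. Condition (G2) holds with probability $(1 + o(1)) \lambda_N e^{-\lambda_N} \geq 1/4$. By \eqref{eq:logconcave},
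\[
\E\, V(x) \leq 2 \sum_{v \in \mathbb{Z}} r_N^v \, \phi(\theta + v) \leq 2\sum_{v \geq 1} w e^{-v/(3w)} + 2\sum_{v \geq 0} (w + 3v) e^{-v/(3w)} = O(s).
\]
So (G3) fails with probability $O(1/\ln n)$ by Markov's inequality.

Next, fix $i \in [n]$. The quantity $|(x \setminus \{i\}) \cap T_a|$ is independent of the event $i \in T_a$, and lies between $|x \cap T_a| - 1$ and $|x \cap T_a|$. By \eqref{eq:phi}, the sum $Y_i$ in (G4) therefore has expectation at most $\frac1w \cdot e^{1/w} \cdot \frac{\E V(x)}{w} = O(1)$. It is a sum of $M$ independent random variables with values in $[0,1]$, so $\E\, e^{Y_i} \leq e^{(e-1)\E Y_i} = O(1)$ and $\Pr[Y_i > 2\ln n] = O(n^{-2})$. Thus (G4) fails with probability $O(1/n)$.

By Chebyshev's inequality, the sets satisfying (G1) have measure at least $3/4$. The expected measure of the good sets is then at least $3/16 - o(1) \geq 1/8$. Consequently, this measure is at least $1/16$ with probability at least $1/16$.

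\paragraph{Sparsity.}
Fix $U$ with $1 \leq |U| \leq s$. Let $Z_a = |U \cap T_a|$ and $X_a = Z_a \cdot \one[Z_a > 8w]$. Then
\[
\E\, e^{X_a} \leq 1 + e^{-8w} \cdot \E\, e^{2Z_a} \leq 1 + e^{-8w + (e^2 - 1)|U|/w} \leq 1 + e^{-w}.
\]
By independence and $M \leq e^w$, we have $\E \exp(\sum_a X_a) \leq e$. So $U$ violates \eqref{eq:sparse} with probability at most $e \cdot n^{-3|U|}$. The sum of these probabilities over all $U$ is $o(1)$, and hence some choice of the sets has both properties.
\end{proof}

We fix such sets for the rest of the section.

\subsection{Step II: Planting Bits on the Kinks}

The indices $\ell \in [L]$ will be the pairs $(a, z)$ with $a \in [M]$, $z \subseteq T_a$ and $|z| = \theta$. Let $E_{a,z}$ consist of the good sets $x$ with $x \cap T_a = z$. By (G2), these (possibly empty) families partition the good sets, and $\mu(E_{a,z}) \leq 2^{-|T_a|} \leq 2^{-\theta}$. This proves Lemma~\ref{lem:shatter}(a).

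Given bits $\sigma_{a,z}$, we set $\sigma_{a,z} = 0$ for $|z| \neq \theta$, and define
\[
W(x) = W_\sigma(x) := \sum_{a \in [M]} \left( \phi(|x \cap T_a|) + \sigma_{a, x \cap T_a} \right).
\]
Since $\phi(\theta) \geq 1$, we have $V \leq W \leq 2V$. Let $C := 40 e^{24} \ln n$.

\begin{lemma} \label{lem:growth}
The function $W$ is monotone and supermodular. Moreover, for $x \subseteq y$ with $|y \setminus x| \leq s$:
\begin{enumerate}[(i)]
\item if $W(x) \leq 2\Lambda$, then $W(y) \leq Cs/8$;
\item if $x$ is good, then $W(y) \leq W(x) + C|y \setminus x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $a$-th summand of $W$, which depends only on $x \cap T_a$. Suppose that adding an element raises $|x \cap T_a|$ from $u$ to $u + 1$. The summand then grows by an amount in $[0, \delta(u+1)]$ if $u + 1 < \theta$, in $[0,2]$ if $u + 1 = \theta$, and in $[2,3]$ if $u \geq \theta$. In all cases, the increment lies in $[0, 3\delta(u+1)]$. In particular, $W$ is monotone.

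For distinct $i, j \in T_a \setminus x$, write $z = x \cap T_a$ and $u = |z|$. The second derivative of the summand is
\[
\big(\phi(u+2) - 2\phi(u+1) + \phi(u)\big) + \sigma_{a, z + i + j} + \sigma_{a, z} - \sigma_{a, z + i} - \sigma_{a, z + j}.
\]
The term in parentheses is non-negative by convexity. The subtracted bits vanish unless $u + 1 = \theta$, in which case the term in parentheses is at least $3 - 1 = 2$. Hence $W$ is supermodular.

Now let $U = y \setminus x$. If $a$ is not $U$-heavy, then $\phi(|y \cap T_a|) \leq e^{24} \phi(|x \cap T_a|)$ by \eqref{eq:phi}. If it is, then $\phi(|y \cap T_a|) \leq \phi(|x \cap T_a|) + 3|U \cap T_a|$. Under the assumption of (i), \eqref{eq:sparse} gives
\[
W(y) \leq 2V(y) \leq 2e^{24} V(x) + 18 |U| \ln n \leq (4e^{24} + 18)\Lambda \leq Cs/8.
\]
For (ii), add the elements of $U$ one at a time. Every increment of the $a$-th summand is at most $3$, and it is at most $3e^8 \delta(|x \cap T_a|)$ if $a$ is not $U$-heavy. By (G4) and \eqref{eq:sparse},
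\[
W(y) - W(x) \leq 3e^8 \sum_{i \in U} \sum_{a : i \in T_a} \delta(|x \cap T_a|) + 9|U| \ln n \leq (6e^8 + 9)|U| \ln n \leq C|U|. \qedhere
\]
\end{proof}

\subsection{Step III: Reducing the Range}

We would like to cap $W$ by composing it with a concave function. The resulting loss of supermodularity is proportional to a product of two first derivatives, and these may be large on sets that are not good. We therefore first replace $W$ by
\[
W^*(x) := \max\left\{ W(y) - C|y \setminus x| \;\middle|\; y \supseteq x, \ |y \setminus x| \leq s/2 \right\}.
\]
Without the constraint on $|y \setminus x|$, this is the usual convolution with a modular function, which preserves supermodularity (see~\cite{Lov83}). We need the constraint so that the values on good sets do not change. Lemma~\ref{lem:growth}(i) will show that it is slack wherever it matters.

Let $\Psi(\zeta) := \int_0^\zeta \min\{1, \max\{0, 2 - \xi/\Lambda\}\} \, d\xi$ for $\zeta \geq 0$. This function is the identity on $[0, \Lambda]$ and is constant on $[2\Lambda, \infty)$. Its derivative lies in $[0,1]$ and is $(1/\Lambda)$-Lipschitz. Define $h(x) := \Psi(W^*(x))$, so that $0 \leq h \leq 2\Lambda$.

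\begin{lemma} \label{lem:cap}
For all distinct $i, j$, we have $0 \leq \partial_i h \leq C$ and $\partial_{ij} h \geq -C^2/\Lambda$. Moreover, $h(x) = W(x)$ for every good $x$.
\end{lemma}

\begin{proof}
If $x$ is good, then $W^*(x) = W(x)$ by Lemma~\ref{lem:growth}(ii), and $W(x) \leq \Lambda$ by (G3). This gives the last claim.

The function $W^*$ is monotone: if $y$ is feasible for $x$, then $y + i$ is feasible for $x + i$ and has at least the same value. We bound the derivatives of $h$ at a fixed $x$, in directions $i, j \notin x$. If $W^*(x) \geq 2\Lambda$, then $h$ is constant on the supersets of $x$, and these derivatives vanish.

Otherwise, $W(x) \leq W^*(x) < 2\Lambda$. For $i \notin x$, let $y_i$ attain the maximum in $W^*(x + i)$. Since $|y_i \setminus x| \leq s/2 + 1 \leq s$, Lemma~\ref{lem:growth}(i) gives $W(y_i) \leq Cs/8$. As $W^*(x + i) \geq 0$, it follows that
\[
|y_i \setminus (x + i)| \leq s/8.
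\]
Thus $y_i$ is also feasible for $x$, which shows that $W^*(x) \geq W^*(x + i) - C$. So $\eta_i := W^*(x + i) - W^*(x)$ lies in $[0, C]$, and so does $\partial_i h(x)$.

Similarly, $y_i \cap y_j$ is feasible for $x$, and $y_i \cup y_j$ is feasible for $x + i + j$. Since $W$ is supermodular and $|y_i \cap y_j| + |y_i \cup y_j| = |y_i| + |y_j|$, we obtain
\[
W^*(x) + W^*(x + i + j) \geq W^*(x + i) + W^*(x + j).
\]
Writing $\zeta = W^*(x)$ and using that $\Psi$ is non-decreasing, we conclude that
\[
\partial_{ij} h(x) \geq \Psi(\zeta + \eta_i + \eta_j) - \Psi(\zeta + \eta_i) - \Psi(\zeta + \eta_j) + \Psi(\zeta) \geq -\frac{\eta_i \eta_j}{\Lambda} \geq -\frac{C^2}{\Lambda}. \qedhere
\]
\end{proof}

The remaining defect $C^2/\Lambda$ is only $O(\ln n / s)$. We confine it to $O(s)$ layers and then cancel it with a convex function of $|x|$.

\begin{proof}[Proof of Lemma~\ref{lem:shatter}]
Fix a twice continuously differentiable $\beta : \R \to [0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Let $\psi_N = \beta((N - n/2)/s)$. The first differences of this sequence are $O(1/s)$ in absolute value, and the second differences are $O(1/s^2)$. Define $H(x) = \psi_{|x|} \cdot h(x)$. For distinct $i, j \notin x$ and $N = |x|$, we have
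\begin{align*}
\partial_i H(x) &= \psi_{N+1} \, \partial_i h(x) + (\psi_{N+1} - \psi_N) \, h(x), \\
\partial_{ij} H(x) &= \psi_{N+2} \, \partial_{ij} h(x) + (\psi_{N+2} - \psi_{N+1}) \big(\partial_i h(x) + \partial_j h(x)\big) + (\psi_{N+2} - 2\psi_{N+1} + \psi_N) \, h(x).
\end{align*}
By Lemma~\ref{lem:cap}, there is an absolute constant $\kappa > 0$ such that $\partial_i H \leq \kappa \ln n$ and $\partial_{ij} H \geq -\kappa \ln n / s$. Moreover, $\partial_{ij} H(x) = 0$ unless $|N - n/2| \leq 3s$.

Define a sequence by $R_0 = R_1 = 0$ and
\[
R_{N+2} - 2R_{N+1} + R_N = \frac{\kappa \ln n}{s} \cdot \one\big[|N - n/2| \leq 3s\big].
\]
Its first differences lie in $[0, 7\kappa \ln n]$. The function $G(x) = H(x) + R_{|x|}$ is therefore supermodular and non-negative, with $G(\emptyset) = 0$ and $\partial_i G \leq \Gamma := 8\kappa \ln n$. We set
\[
f_\sigma(x) := \frac{\Gamma |x| - G(x)}{\Gamma n}.
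\]
This function is monotone and submodular, with $f_\sigma(\emptyset) = 0$ and $f_\sigma([n]) \leq 1$.

Part (a) was shown in Step II. For $x \in E_{a,z}$, we have $\psi_{|x|} = 1$ and $h(x) = W(x) = V(x) + \sigma_{a,z}$. Since $V$, $R$ and $\Gamma$ do not depend on $\sigma$, part (b) holds with $\gamma = 1/(\Gamma n)$. Finally, for fixed $x$, the value $f_\sigma(x)$ is determined by $W^*(x)$. The latter equals $V(y) + b - C|y \setminus x|$ for some $y \subseteq [n]$ and $b \in \{0, \dots, M\}$. There are at most $2^n (M+1) \leq 4^n$ such numbers, which proves (c).
\end{proof}

\subsection{Putting Things Together: Proofs of the Lower Bounds}

Given a sufficiently small $\eps$, let $w$ be the largest even integer for which $\gamma > 128\eps$. Then
\[
n = \Theta\left(\frac{1}{\eps \log(1/\eps)}\right) \qquad \text{and} \qquad \theta = \Theta\left((\eps \log(1/\eps))^{-3/4}\right).
\]

\begin{proof}[Proof of the lower bounds in \Cref{thm:main,thm:lp}]
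The polynomials of degree at most $d$ form a space of dimension at most $(n+1)^d$. If $(n+1)^d \leq 2^\theta / 32$, then by Lemmas~\ref{lem:width} and~\ref{lem:shatter}, some $f_\sigma$ is at $\ell_1$ distance at least $\gamma/64 > \eps$ from this space. Hence $\deg_1(\eps) = \Omega(\theta / \log n)$, as claimed in \Cref{thm:main}.

Since $\deg_p(\eps) \geq \deg_1(\eps)$, for \Cref{thm:lp} it remains to show that $\deg_p(\eps) = \Omega(\eps^{-2p/(2p+1)})$. For this, the single kink of~\cite{FKV13} suffices. On an even number $N$ of variables, consider the functions
\[
x \mapsto \frac{1}{N} \Big( 2\min\{|x|, N/2\} - \sigma_x \cdot \one[|x| = N/2] \Big), \qquad \sigma_x \in \{0,1\}.
\]
They have range $[0,1]$, and are submodular by the calculation in Lemma~\ref{lem:growth}. They $(1/N)$-shatter the individual points of the middle layer, whose total measure is $\Theta(N^{-1/2})$. For large $N$, the polynomials of degree at most $N/4$ form a space of dimension at most $2^{0.82N} \leq \frac12 \binom{N}{N/2}$. By Lemma~\ref{lem:width}, one of the functions is at $\ell_p$ distance $\Omega(N^{-1 - 1/(2p)})$ from this space. This exceeds $\eps$ for a suitable $N = \Theta(\eps^{-2p/(2p+1)})$.
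\end{proof}

\begin{proof}[Proof of \Cref{thm:learning}(ii)]
Suppose that an algorithm learns with $q$ value queries, and run it on $f_\sigma$ for a uniformly random $\sigma$. We can fix its coins so that it still succeeds with probability at least $2/3$. By Lemma~\ref{lem:shatter}(c), it then has at most $4^{nq}$ possible outputs.

Fix one possible output $g$. Let $\mu_\ell = \mu(E_\ell)$ and $\nu = \sum_\ell \mu_\ell \geq 1/16$. The contribution of $E_\ell$ to $\|f_\sigma - g\|_1$ depends only on $\sigma_\ell$. By the triangle inequality, it is at least $\gamma\mu_\ell/2$ for one of the two values of this bit. Thus $\|f_\sigma - g\|_1 \geq \frac{\gamma}{2} \sum_\ell \mu_\ell \xi_\ell$, where the $\xi_\ell$ are independent uniform bits. Since $\eps < \gamma\nu/8$, Hoeffding's inequality and Lemma~\ref{lem:shatter}(a) give
\[
\Pr_\sigma\big[\|f_\sigma - g\|_1 \leq \eps\big] \leq \Pr\Big[\sum_\ell \mu_\ell \xi_\ell \leq \frac{\nu}{4}\Big] \leq \exp\left(-\frac{\nu^2}{8\sum_\ell \mu_\ell^2}\right) \leq \exp\left(-\frac{2^\theta}{128}\right).
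\]
A union bound over the outputs shows that $4^{nq} \exp(-2^\theta/128) \geq 2/3$. Hence $q = \Omega(2^\theta / n) = 2^{\Omega(\theta)}$.
\end{proof}

\section{Discussion and Open Questions}

We have determined the exponent of $1/\eps$ in the approximate degree of submodular functions for all $p \in [1,2]$, and in the logarithm of their $\ell_1$ learning complexity. The lower bound does not rely on any property of polynomials. By Lemma~\ref{lem:width}, every linear space that approximates all monotone submodular functions on $O(1/\eps)$ variables to $\ell_1$ error $\eps$ has dimension $2^{\Omega((\eps \log(1/\eps))^{-3/4})}$, so no other choice of features gives a better exponent.

Our $\ell_1$ bounds still differ by a polylogarithmic factor. Is $\deg_1(\eps) = \Theta(\eps^{-3/4})$? The upper bound loses a logarithm when the smoothed function is truncated. The lower bound loses in (G4) and \eqref{eq:sparse}, and again when monomials are counted.

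It would also be interesting to treat $p > 2$. The lower bound $\Omega(\eps^{-2p/(2p+1)})$ remains valid there, but our truncation step relies on Parseval's identity and does not give a matching upper bound.

\begin{thebibliography}{GHRU11}

\bibitem[BH18]{BH18}
Maria-Florina Balcan and Nicholas J.~A. Harvey.
Submodular functions: Learnability, structure, and optimization.
\emph{SIAM J. Comput.}, 47(3), 2018. Preliminary version in STOC 2011.

\bibitem[CKKL12]{CKKL12}
Mahdi Cheraghchi, Adam Klivans, Pravesh Kothari, and Homin~K. Lee.
Submodular functions are noise stable.
In \emph{SODA}, 2012.

\bibitem[FK14]{FK14}
Vitaly Feldman and Pravesh Kothari.
Learning coverage functions and private release of marginals.
In \emph{COLT}, 2014.

\bibitem[FKV13]{FKV13}
Vitaly Feldman, Pravesh Kothari, and Jan Vondr\'ak.
Representation, approximation and learning of submodular functions using low-rank decision trees.
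In \emph{COLT}, 2013.

\bibitem[FKV17]{FKV17}
Vitaly Feldman, Pravesh Kothari, and Jan Vondr\'ak.
Tight bounds on $\ell_1$ approximation and learning of self-bounding functions.
In \emph{ALT}, 2017.

\bibitem[FV15]{FV15}
Vitaly Feldman and Jan Vondr\'ak.
Tight bounds on low-degree spectral concentration of submodular and XOS functions.
In \emph{FOCS}, 2015.

\bibitem[FV16]{FV16}
Vitaly Feldman and Jan Vondr\'ak.
Optimal bounds on approximation of submodular and XOS functions by juntas.
\emph{SIAM J. Comput.}, 45(3), 2016. Preliminary version in FOCS 2013.

\bibitem[GHRU11]{GHRU11}
Anupam Gupta, Moritz Hardt, Aaron Roth, and Jonathan Ullman.
Privately releasing conjunctions and the statistical query barrier.
In \emph{STOC}, 2011.

\bibitem[GV06]{GV06}
Michel~X. Goemans and Jan Vondr\'ak.
Covering minimum spanning trees of random subgraphs.
\emph{Random Struct. Algorithms}, 29(3), 2006.

\bibitem[KKMS08]{KKMS08}
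Adam~T. Kalai, Adam Klivans, Yishay Mansour, and Rocco~A. Servedio.
Agnostically learning halfspaces.
\emph{SIAM J. Comput.}, 37(6), 2008.

\bibitem[Lov83]{Lov83}
L\'aszl\'o Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem[Man19]{Man19}
Pasin Manurangsi.
A note on Max $k$-Vertex Cover: Faster FPT-AS, smaller approximate kernel and improved approximation.
In \emph{SOSA}, 2019.

\bibitem[Man25]{Man25}
Pasin Manurangsi.
Improved FPT approximation scheme and approximate kernel for biclique-free Max $k$-Weight SAT: Greedy strikes back.
\emph{Theor. Comput. Sci.}, 1028:115033, 2025.

\bibitem[O'D14]{OD14}
Ryan O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Pin85]{Pin85}
Allan Pinkus.
\emph{$n$-Widths in Approximation Theory}.
Springer, 1985.

\bibitem[SF17]{SF17}
Piotr Skowron and Piotr Faliszewski.
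Chamberlin--Courant rule with approval ballots: Approximating the MaxCover problem with bounded frequencies in FPT time.
\emph{J. Artif. Intell. Res.}, 60, 2017.

\bibitem[Tal96]{Tal96}
Michel Talagrand.
How much are increasing sets positively correlated?
\emph{Combinatorica}, 16(2), 1996.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:width}}

\begin{proof}
Consider the polytope of all $z \in [-1,1]^L$ for which $\Phi_z := \sum_\ell z_\ell \one_{E_\ell}$ is orthogonal to $\cH$. It contains $0$, and it is cut out of the cube by at most $\dim(\cH)$ linear equations. Let $z$ be one of its vertices. Then $|z_\ell| = 1$ for all but at most $\dim(\cH)$ indices $\ell$, so $\sum_\ell |z_\ell| \mu(E_\ell) \geq \nu/2$.

Let $\sigma_\ell = \one[z_\ell > 0]$ and $\sigma'_\ell = \one[z_\ell < 0]$. By the shattering property,
\[
\E\left[\Phi_z \cdot (f_{\sigma'} - f_\sigma)\right] = \gamma \sum_\ell |z_\ell| \mu(E_\ell) \geq \gamma\nu/2.
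\]
Hence some $f \in \{f_\sigma, f_{\sigma'}\}$ satisfies $|\E[\Phi_z f]| \geq \gamma\nu/4$. The function $\Phi_z$ is bounded by $1$ in absolute value and is supported on a set of measure at most $\nu$. For every $g \in \cH$, H\"older's inequality now gives
\[
\gamma\nu/4 \leq \left|\E[\Phi_z \cdot (f - g)]\right| \leq \nu^{1 - 1/p} \cdot \|f - g\|_p. \qedhere
\]
\end{proof}

\end{document}
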